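\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\ThetaTwo}{\ensuremath{\Theta_2^{\mathsf p}}}
\newcommand{\Left}{\mathrm{L}}
\newcommand{\Right}{\mathrm{R}}

\title{The Complexity of Perfect Flip Sequences and Happy Edges\\ in Plane Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{flip} exchanges one edge of a plane straight-line spanning tree so that the result is again such a tree.
Two trees that differ in $\delta$ edges are at least $\delta$ flips apart, and a flip sequence of exactly this length is \emph{perfect}.
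Aichholzer et al.~[JoCG 2024] asked how hard it is to test for a perfect flip sequence.
They also asked whether it is \NP-hard to decide if some shortest flip sequence keeps all common (\emph{happy}) edges.

We settle both questions, already for points in convex position.
Testing for a perfect flip sequence is \NP-complete, even if the flip distance is promised to be $\delta$ or $\delta+1$.
Deciding whether the happy edges can be kept is complete for \ThetaTwo, and hence both \NP-hard and \coNP-hard.

For compatible flips on convex point sets, where the happy edge property is known to hold, we characterize the pairs of trees with a perfect flip sequence and recognize them in polynomial time.
\end{abstract}

\section{Introduction}

Any spanning tree of a graph can be turned into any other by exchanging one edge at a time, in such a way that every exchange removes an unwanted edge and inserts a wanted one.
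For straight-line trees on a planar point set that must stay free of crossings, such a direct route need not exist.
Some edges may have to be parked in positions that belong to neither tree, and the theory of flip distances between plane spanning trees is largely concerned with these detours.

Their number in the worst case has been studied for three decades.
On $n$ points in general position, $2n-4$ flips always suffice, as shown by Avis and Fukuda~\cite{AF}.
For convex position, Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} lowered this to $5n/3-3$, while Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber~\cite{BDKUV} found trees at distance $(11/7-o(1))n$.
The latter paper also proves that computing the flip distance is \NP-hard in convex position.
Its reduction encodes an optimization problem in the \emph{number} of detours, and does not tell how hard it is to see whether a detour is needed at all.

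Much less is known about the structure of a shortest sequence.
The \emph{happy edge conjecture} claimed that there is always one that leaves the common edges of the two trees in place.
Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber~\cite{ADKRV} recently refuted it with examples on $16$ points in general position and on $30$ points in convex position.
This leaves the task of telling, for a given pair of trees, whether a shortest sequence can have a simple form.
Aichholzer et al.~\cite{ABB} posed the two basic versions of this task as open problems.

\begin{enumerate}
\item[(Q1)] How hard is it to decide whether two trees admit a flip sequence without any detour?
\item[(Q2)] Is it \NP-hard to decide whether two trees admit a shortest flip sequence that flips no common edge?
\end{enumerate}

\subsection{Our contribution}

We answer both questions.
Let $T_I$ and $T_F$ be the initial and the target tree, and put $\delta=|T_I\setminus T_F|$.
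A flip sequence of length $\delta$ is called \emph{perfect}.

\begin{restatable}{theorem}{thmPerfect}\label{thm:perfect}
It is \NP-complete to decide whether two plane spanning trees on a convex point set admit a perfect flip sequence.
The problem remains \NP-hard if the flip distance is promised to be $\delta$ or $\delta+1$.
\end{restatable}

This strengthens the hardness result of~\cite{BDKUV} for unrestricted flips.
Unless $\mathsf P=\NP$, the number of flips beyond $\delta$ cannot be approximated within any factor in polynomial time, and bounding it by a constant does not make the problem tractable.
In contrast, the problem is fixed-parameter tractable in the flip distance itself~\cite{ADV}.

For (Q2) we determine the exact complexity.
Recall that \ThetaTwo{} is the class of problems that can be solved in polynomial time with logarithmically many queries to an \NP{} oracle.

\begin{restatable}{theorem}{thmHappy}\label{thm:happy}
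It is \ThetaTwo-complete to decide whether two plane spanning trees on a convex point set admit a shortest flip sequence that removes no happy edge.
\end{restatable}

Thus, unless $\NP=\coNP$, neither the counterexamples to the happy edge conjecture nor the pairs that satisfy it can be described by certificates that are checkable in polynomial time.
Our membership proofs do not use convexity, so both theorems also hold in general position.

Crossing flips are essential for these results.

\begin{restatable}{theorem}{thmCompatible}\label{thm:compatible}
One can decide in polynomial time whether two plane spanning trees on a convex point set admit a perfect sequence of compatible flips.
\end{restatable}

Computing the distance is hard for both flip types, but perfect sequences separate them; see Table~\ref{tab:results}.
All three proofs use a reformulation in which the trees disappear: chords of a circle are deleted one by one, and a set of marks on the circle has to stay pairwise separated.

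\begin{table}[htb]
\caption{Shortest flip sequences between plane spanning trees in convex position.}
\label{tab:results}
\centering\smallskip
\begin{tabular}{|l|c|c|}
\hline
 & Flips & Compatible flips\\ \hline\hline
Happy edge property & fails~\cite{ADKRV} & holds~\cite{ADV}\\ \hline
Is the distance at most $k$? & \NP-complete~\cite{BDKUV} & \NP-complete~\cite{BDKUV}\\ \hline
Is there a perfect sequence? & \NP-complete [Thm.~\ref{thm:perfect}] & in $\mathsf P$ [Thm.~\ref{thm:compatible}]\\ \hline
Can the happy edges stay? & \ThetaTwo-complete [Thm.~\ref{thm:happy}] & always~\cite{ADV}\\ \hline
\end{tabular}
\end{table}

\subsection{Definitions and concepts}

A \emph{plane spanning tree} on a point set $P$ is a spanning tree whose edges are straight segments, no two of which cross.
We identify it with its edge set.

\subparagraph*{Flips.}
A \emph{flip} replaces one edge of such a tree by another so that a plane spanning tree results.
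It is \emph{compatible} if the two edges do not cross.
The \emph{flip distance} $d(T_I,T_F)$ is the least number of flips that transform $T_I$ into $T_F$.
The edges of $T_I\cap T_F$ are \emph{happy}, and an inserted edge outside $T_I\cup T_F$ is a \emph{parking edge}.
Each flip of a perfect sequence removes an edge of $T_I\setminus T_F$ and inserts an edge of $T_F\setminus T_I$.

\subparagraph*{Chords and marks.}
For a convex point set only the cyclic order matters, so we draw $P$ on a circle.
Edges between consecutive points are \emph{hull edges}, and all others are \emph{chords}.
The chords of $T_I\setminus T_F$ are \emph{red}, those of $T_F\setminus T_I$ are \emph{blue}, and the happy chords are \emph{black}.
A hull edge that lies in neither tree is \emph{marked}, and we put a \emph{mark} on the open arc between its endpoints.
The marks and the colored chords form the \emph{diagram} of the two trees.

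An edge \emph{separates} two marks if they lie on opposite sides of it.
A noncrossing set of chords cuts the disk into \emph{faces}.
The set is \emph{separating} if no face contains two marks.

\subsection{Further related work}

The happy edge property holds for happy hull edges of convex point sets~\cite{ABB}, and for all happy edges of convex point sets under compatible flips~\cite{ADV}.
Two further conjectures, on where and how often edges are parked, were disproved in~\cite{Structural}.

Missing hull edges play a central role in the conflict graphs of~\cite{BKUV}, where they pair each initial edge with a target edge.
Our marks are inspired by this, but we fix no pairing, since Theorem~\ref{thm:perfect} does not tolerate the loss of a single flip.
As in~\cite{BDKUV}, we start from a planar formula whose clauses lie on two sides of a line.
The idea that removing a happy chord lets two parts of an instance share a parking edge is due to~\cite{ADKRV}, and so is the pairing of one part with a part that runs backwards in time.
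We use both in Section~\ref{sec:happy}.
A problem of a similar flavor is the energy barrier problem for RNA folding, which is \NP-complete~\cite{MTSC}.
There, one noncrossing set of chords is turned into another subject to a lower bound on the number of chords.

\section{From trees to separating chords}\label{sec:diagrams}

We use two simple facts.
First, any two marks split $P$ into two nonempty arcs.
Hence every spanning tree has an edge that separates them, and this edge is a chord or a marked hull edge.
In particular, the chords of $T_I$ are separating, and so are those of $T_F$.
Second, a separating set of chords together with all unmarked hull edges is a connected plane graph, because the ends of a marked hull edge are joined by the rest of the boundary of its face.

A \emph{schedule} is a sequence of separating sets that leads from the chords of $T_I$ to the chords of $T_F$.
Each step deletes at most one chord and adds any number of chords.
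We require that every red chord is deleted exactly once and that no blue chord is deleted.
The \emph{cost} of the schedule is the number of deletions of chords that are not red.

\begin{lemma}\label{lem:schedule}
A schedule of cost $j$ yields a flip sequence of length at most $\delta+j$.
The only happy edges that this sequence can remove are the black chords deleted by the schedule.
If no step adds a chord that crosses the chord it deletes, then all flips are compatible.
\end{lemma}

\begin{proof}
Add all unmarked hull edges to every set of the schedule.
Then append steps that delete the hull edges of $T_I\setminus T_F$ one at a time.
We obtain a sequence of connected plane graphs with $\delta+j$ deletions in total.
The first graph contains $T_I$ and the last one equals $T_F$.

Starting with $T_I$, maintain a spanning tree of the current graph.
Whenever one of its edges is deleted, reconnect the two components by an edge of the next graph.
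This is a flip, and the inserted edge can cross the removed one only if it was added in the same step.
\end{proof}

Now suppose that the red chords are deleted in some order.
A blue chord is \emph{free} once all red chords that cross it have been deleted.
The \emph{present} chords are the black chords, the remaining red chords, and the free blue chords.
They do not cross.
The order is \emph{valid} if the present chords are separating after every deletion.
It is \emph{strictly valid} if this holds even without the blue chords that have just become free.

\begin{lemma}\label{lem:order}
There is a perfect flip sequence if and only if there is a valid order.
There is a perfect sequence of compatible flips if and only if there is a strictly valid order.
\end{lemma}

\begin{proof}
A valid order gives a schedule of cost $0$.
If it is strictly valid, the newly freed chords can be added in a separate step after each deletion.
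Lemma~\ref{lem:schedule} provides the flip sequences.

Conversely, order the red chords as a perfect sequence removes them, and consider the tree just after one of these removals.
It has no marked hull edge, so its chords are separating.
It contains all remaining red chords, so its blue chords are free.
If the flip was compatible, they also avoid the chord just removed, and were therefore free before.
\end{proof}

\subparagraph*{Building trees from a diagram.}
In the reductions we only specify marks and colored chords.
The red and black chords together will form a separating set, and so will the blue and black chords.
Only blue chords will share endpoints.

Such data is the diagram of a pair of trees.
First pull shared endpoints slightly apart without creating crossings.
Let $P$ consist of all chord ends, two points directly around each mark, any other points named in the construction, and filler points.
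We add enough filler points that each arc between consecutive chord ends contains at least two unmarked hull edges.

Let $T_I$ consist of the red chords, the black chords, and the unmarked hull edges, with one exception for each face of these chords that has no mark.
In such a face, choose one of the arcs above and omit its first unmarked hull edge.
Every face now lacks exactly one hull edge, so $T_I$ is a plane spanning tree.
Define $T_F$ in the same way from the blue and black chords, but omit the second unmarked hull edge of each chosen arc.
Then the hull edges missing from both trees are exactly the marked ones.
The size of $P$ is linear in the size of the diagram, and integer coordinates are obtained by placing $P$ on a parabola.

\section{Hardness of perfect flip sequences}\label{sec:perfect}

We construct a diagram $Z(\varphi)$, called a \emph{tower}, that has a valid order exactly if the formula $\varphi$ is satisfiable.
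We first describe it and explain how it works, and then prove the two directions.

\subparagraph*{The formulas.}
De Berg and Khosravi~\cite{dBK} proved that \textsc{Planar Monotone Rectilinear 3SAT} is \NP-complete.
We need the following properties of its instances, which can be read off the given drawing.
Each clause has only positive or only negative literals.
The variables are ordered.
For each sign, the occurrences of that sign are listed consistently with the order of the variables, and no two clauses \emph{interleave} in this list.
That is, no four occurrences alternate between two clauses.

We may also assume that every variable has a sign with which it occurs exactly once.
To this end, replace each variable $x$ by three consecutive variables $x_1,x_2,x_3$.
Use $x_1$ in the positive and $x_3$ in the negative occurrences of $x$, and add the clauses $\neg x_1\vee\neg x_2$ and $x_2\vee x_3$.
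They can be satisfied by a choice of $x_2$ exactly if $x_1$ implies $x_3$, so satisfiability is unchanged.
The two occurrences of each new clause are neighbors in their list, so no interleaving arises.
From now on, a \emph{formula} is a nonempty instance of this kind.

\subparagraph*{Construction of the tower.}
Draw horizontal red chords $r_0,\dots,r_m$ from bottom to top.
The \emph{strip} $S_i$ lies between $r_i$ and $r_{i+1}$, and $S_m$ is the part of the disk above $r_m$.
The top of the circle divides the arc above $r_0$ into the \emph{left side} $\Left$ and the \emph{right side} $\Right$.
The left side will carry the positive occurrences and the right side the negative ones.
We write $\bar\sigma$ for the side opposite to $\sigma$.

Each strip meets each side $\sigma$ in a \emph{wall}.
The wall of $S_i$ has a \emph{top point} $t_i^\sigma$, which lies above everything else that we place on it.
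We omit $\sigma$ when it is clear.
Every further chord of the tower has both ends on the same side, and \emph{covers} the points and marks of this side that lie strictly between its ends.
It separates two marks if and only if it covers exactly one of them.

We place three kinds of gadgets on walls; see Figure~\ref{fig:gadgets}.
Their points and marks are listed from bottom to top.

\begin{itemize}
\item A \emph{knot} consists of $p,y,p',c,z,q',q$, where $y$ and $z$ are marks.
It has the red \emph{outer chord} $pq$ and the red \emph{inner chord} $p'q'$.
From its \emph{center} $c$, a blue \emph{lower chord} leads to a point below $p$, and a blue \emph{upper chord} leads to a point above $q$.
\item A \emph{test} in $S_i$ consists of $g,p,c,h,c',q$, where $g$ and $h$ are marks.
It has the red \emph{pocket} $pq$.
Its blue \emph{first chord} is $ct_{i-1}$.
Its blue \emph{second chord} is $c't_k$, where $S_k$ is the highest strip below $S_i$ that holds a test or an anchor.
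\item An \emph{anchor} in $S_i$ consists of one mark $a$ and the blue chord $t_it_{i-2}$.
\end{itemize}

A strip with a test or an anchor is \emph{occupied}, and $g$ or $a$ is its \emph{main mark}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\draw[gray] (-0.3,0)--(5.1,0);
\draw[red,thick] (0.7,0) to[out=80,in=100] (4.1,0);
\draw[red,thick] (1.7,0) to[out=80,in=100,looseness=1.2] (3.5,0);
\draw[blue,thick] (0,0) to[out=-70,in=-110] (2.3,0);
\draw[blue,thick] (2.3,0) to[out=-60,in=-110] (4.8,0);
\draw[blue,thick,dashed] (2.3,0) to[out=-85,in=180] (5.1,-1.1);
\foreach \x in {0,0.7,1.7,2.3,3.5,4.1,4.8} \fill (\x,0) circle (1.3pt);
\foreach \x in {1.25,2.9} \node at (\x,0) {$\times$};
\node[below] at (0.7,0) {$p$};
\node[above] at (1.25,0.05) {$y$};
\node[below] at (1.7,0.05) {$p'$};
\node[above] at (2.3,0.05) {$c$};
\node[above] at (2.9,0.05) {$z$};
\node[below] at (3.5,0.05) {$q'$};
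\node[below] at (4.1,0) {$q$};
\begin{scope}[xshift=7cm]
\draw[gray] (-0.6,0)--(5.1,0);
\draw[red,thick] (0.7,0)--(0.7,1) node[right] {$r_i$};
\draw[red,thick] (1.9,0) to[out=80,in=100,looseness=1.2] (4.1,0);
\draw[blue,thick] (0,0) to[out=-45,in=-120] (2.5,0);
\draw[blue,thick] (0,0) to[out=-60,in=-115] (3.5,0);
\draw[blue,thick,dashed] (-0.6,-1.2) to[out=0,in=-110,looseness=0.8] (4.8,0);
\foreach \x in {0,0.7,1.9,2.5,3.5,4.1,4.8} \fill (\x,0) circle (1.3pt);
\foreach \x in {1.3,3} \node at (\x,0) {$\times$};
\node[above] at (0,0.05) {$t_{i-1}$};
\node[above] at (1.3,0.05) {$g$};
\node[below] at (1.8,0) {$p$};
\node[above] at (2.5,0.05) {$c$};
\node[above] at (3,0.05) {$h$};
\node[above] at (3.5,0.05) {$c'$};
\node[below] at (4.1,0) {$q$};
\node[above] at (4.8,0.05) {$t_i$};
\end{scope}
\end{tikzpicture}
\caption{A knot (left) and a test directly above an occupied strip (right). The side of the tower is drawn as a horizontal line, with its bottom to the left. Crosses are marks and dashed chords are links. A red and a blue chord cross if their ends alternate.}
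\label{fig:gadgets}
\end{figure}

The left wall of $S_1$ holds a test with marks $g_1,h_1$, whose two blue chords end at $t_0^\Left$.
The right wall of $S_0$ holds a test turned upside down, with marks $g_0,h_0$.
Its two blue chords lead upward to a point on the right wall of $S_1$, and its pocket is the \emph{base pocket}.
Between the upper end of these two chords and $t_1^\Right$ we place a point $\pi$, the \emph{port}.
The blue chord $t_0^\Left t_m^\Left$ is the \emph{lid}.

The strips from $S_2$ on are grouped into \emph{blocks}.
There are three types of blocks for each side $\sigma$, listed in Table~\ref{tab:blocks}.
Every block ends with an occupied strip, so every strip with knots lies between two occupied strips.

\begin{table}[htb]
\caption{The contents of a block for side $\sigma$ that starts with the strip $S_i$.}
\label{tab:blocks}
\centering\smallskip
\begin{tabular}{|l|c|c|c|}
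\hline
Block & $S_i$ & $S_{i+1}$ & $S_{i+2}$\\ \hline\hline
Choice & knot $K$ below knot $K'$, both on $\sigma$ & anchor on $\bar\sigma$ & --\\ \hline
Copy & one knot on $\bar\sigma$ & test on $\sigma$ & anchor on $\bar\sigma$\\ \hline
Clause & test on $\sigma$ & anchor on $\bar\sigma$ & --\\ \hline
\end{tabular}
\end{table}

In a choice block, the lower chord of $K$ ends at $t_{i-1}$ and the upper chord of $K'$ ends at $t_{i+1}$.
The other two blue chords end at a common point between the knots.
In a copy block, the lower chord of the knot ends at $t_{i-1}$ and its upper chord ends at $t_i$.
Finally, to \emph{link} a knot to a higher test on the same side, we add the blue chord from the center of the knot to the top point of the wall of the test.

We append the blocks variable by variable.
Let $\sigma$ be the side of a sign with which the current variable occurs exactly once.
\begin{enumerate}
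\item Append a choice block for $\sigma$.
Its knot $K$ \emph{represents} this single occurrence.
\item Go through the occurrences of the other sign in order.
For each, append a copy block for $\sigma$ and link $K'$ to its test.
The knot of this block represents the occurrence.
If the occurrence is the last one of its clause, append a clause block for $\bar\sigma$ next.
\item If $K$ represents the last occurrence of its clause, append a clause block for $\sigma$.
\end{enumerate}
The test of each clause block is linked to all knots that represent occurrences in its clause.
This completes $Z(\varphi)$, whose size is linear in that of $\varphi$.

\begin{lemma}\label{lem:tower}
The red chords of $Z(\varphi)$ are noncrossing and separating, and so are the blue chords.
No chord covers the port.
\end{lemma}

\begin{proof}
The red chords do not cross.
Every strip has at most one main mark, and each mark $y$, $z$, or $h$ has a red face of its own.

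On either side, the blue chords of the gadgets cover pairwise disjoint arcs, except that the two chords of a test are nested.
This is seen block by block, because these chords stay between the top points of the strip below the block and those of its last strip.
A lower, upper, first, or anchor chord covers only the mark $y$, $z$, $g$, or $a$ of its gadget, respectively.
A second chord covers only $g$ and $h$.
Hence the blue chords are separating.
No blue chord of a gadget covers an end of a link or of the lid, so it crosses neither.
The lid crosses no link, and no chord covers the port.

It remains to compare two links.
The links of a knot $K'$ share their lower end, and no other link ends in the arc that they cover.
The links of a clause share their upper end.
On the side of a clause, no knot that represents an occurrence lies between the last knot of the clause and its test.
Therefore, if links of two different clauses crossed, their lower ends and the last knots of the two clauses would form four interleaving occurrences.
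\end{proof}

\subparagraph*{High-level intuition.}
The chord $r_1$ can only be deleted after $r_2,\dots,r_m$.
Think of deleting these chords from bottom to top.
The face of $g_1$ then grows upward, and each mark that it reaches must be covered by a blue chord immediately.
A knot cannot be opened from this face, since deleting its outer chord uncovers $y$ before any blue chord of the knot is free.
So a knot has to be opened in advance, while its own strip has no mark, and each strip allows this only once.
In a choice block, this selects $K$ or $K'$.

A test can be passed if it is linked to an open knot, because the link then covers $g$ just in time.
The test of a copy block can also be passed by using up the strip below it, but then the knot in that strip stays closed.
Once $r_1$ is gone, $g_1$ gets covered and all remaining knots can be opened.

\subparagraph*{Why a valid order satisfies the formula.}
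An order need not proceed from bottom to top.
The next lemma treats all orders, in a slightly stronger form that we need in Section~\ref{sec:happy}.

\begin{lemma}\label{lem:sound}
Suppose that the red chords of $Z(\varphi)$ are deleted in an order in which the present chords are separating after every deletion up to and including that of the base pocket.
Then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
We only consider this initial part of the order.
It obeys four rules.
\begin{enumerate}
\item[(P1)] \emph{The inner chord of a knot is deleted only after its outer chord.}
Every other chord that separates $y$ from $z$ is blue and ends at the center, so it crosses the outer chord.
\item[(P2)] \emph{A pocket is deleted only after the horizontal chord crossed by the first chord of its test.}
The marks $g$ and $h$ are separated only by the pocket and the first chord.
\item[(P3)] \emph{If $S_j$ holds a test and $j\ge2$, then $r_{j+1}$ is deleted only after $r_j$.}
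Every other chord that separates the main marks of $S_j$ and $S_{j+1}$ is blue and crosses $r_j$.
\item[(P4)] \emph{The chord $r_1$ is deleted before the base pocket and after $r_2,\dots,r_m$.}
By (P2), the pockets in $S_0$ and $S_1$ are still present when $r_1$ is deleted.
At that moment only the lid can separate $g_0$ from $g_1$, and it crosses $r_1,\dots,r_m$.
\end{enumerate}

From now on we look only at moments before $r_1$ is deleted, so the lid is not free.
A \emph{cluster} is a maximal run of strips among $S_1,\dots,S_m$ with no remaining horizontal chord between them.
A mark is \emph{exposed} if no present chord covers it.
Two exposed marks in the same cluster would not be separated, so every cluster has at most one.

\medskip\noindent\emph{Claim A. If a cluster contains an occupied strip, then its lowest occupied strip contains an exposed mark.}

Let $S_k$ be this strip, and suppose that its main mark is covered by a present chord $f$.
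Then $f$ is blue and crosses $r_k$.
Hence the cluster contains $S_{k-1}$, which must be a strip with knots, and it does not contain $S_{k-2}$.
So $f$ ends in $S_{k-1}$.
By Table~\ref{tab:blocks}, the knots of $S_{k-1}$ lie on the side opposite to $f$.
Thus $f$ is not a link, and it can only be the first chord of the test of a copy block.
As $f$ is free, the pocket has been deleted.
Every blue chord that covers $h$ crosses $r_{k-1}$, so $h$ is exposed.
This proves the claim.

\medskip
A knot is \emph{opened} when its outer chord is deleted.
It is \emph{early} if both horizontal chords of its strip are present at that moment.

\medskip\noindent\emph{Claim B.
(i) If a knot is opened but is not early, then a free link covers its mark $y$ at the moment of opening.
(ii) The two knots of a choice block are not both early.
(iii) If the knot of a copy block lies in $S_i$ and is early, then $r_i$ is deleted before $r_{i+1}$.}

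In (i), the cluster of the knot contains an occupied strip.
By Claim~A, $y$ is not exposed.
The lower chord is not yet free by (P1), so a link covers $y$.

For (ii) and (iii), consider a knot in $S_i$ that is either the knot $K$ of a choice block or the knot of a copy block.
Every blue chord that covers its mark $y$ crosses $r_i$.
Once the knot is open, $y$ is therefore exposed as long as $r_i$ is present.
Deleting $r_{i+1}$ during this time would contradict Claim~A, which gives (iii).

Now suppose that $K$ and $K'$ are both open while $r_i$ and $r_{i+1}$ are present.
Then neither the upper chord of $K'$ nor any link that covers a mark of $K'$ is free.
So the mark $y$ of $K'$ is exposed if its inner chord is present, and its mark $z$ is exposed otherwise.
Together with the mark $y$ of $K$, this gives two exposed marks in one cluster.
This proves (ii).

\medskip\noindent\emph{Claim C. Consider the test of a clause block, or of a copy block whose knot is early. Then some early knot is linked to this test.}

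Let the test lie in $S_j$, and consider the moment just after $r_j$ is deleted.
The cluster of $S_j$ contains a lower occupied strip.
For a clause block this is $S_{j-1}$, and for a copy block it is $S_{j-2}$, by Claim~B(iii).
By Claim~A, the mark $g$ of the test is covered by a free blue chord.
The pocket is present by (P2), so this chord is a link.
The chord $r_{j+1}$ is present by (P3), so the link ends at $t_j$.
It therefore joins the test to a knot $J$, and $J$ has been opened before.

Suppose that $J$ is not early.
By Claim~B(i), a link $\lambda$ covering the mark $y$ of $J$ was free when $J$ was opened.
This link starts below the center of $J$ and ends above it.
It does not cross the link from $J$ to $t_j$, so it ends at $t_j$ or higher.
Hence $\lambda$ crosses $r_j$, which was still present at that time.
This contradiction proves the claim.

\medskip
For each variable, make the literal represented by $K$ true if and only if $K$ is early.
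By Claim~C, every clause has an occurrence whose knot is early.
If it is a knot $K$, the literal is true by definition.
If it is the knot of a copy block, then the knot $K'$ of the variable is early by Claim~C, and so $K$ is not early by Claim~B(ii).
The occurrence has the opposite sign to that of $K$, so its literal is again true.
\end{proof}

\subparagraph*{From assignments to orders.}
We now prove the converse, and also show that one parking edge always suffices.

\begin{lemma}\label{lem:complete}
\leavevmode
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, then $Z(\varphi)$ has a valid order.
\item[(b)] Let $\varphi$ be arbitrary, and let $\ell$ be a chord from the port to any point below $r_0$.
Then $Z(\varphi)$ has a schedule of the following form, in which blue chords are added when they become free.
Delete $r_0$, exchange $r_1$ for $\ell$, and delete the pockets in $S_0$ and $S_1$.
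Then delete $\ell$, and finally delete the remaining red chords.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a chord merges two faces.
The marks stay separated if one of these faces has no mark, or if a newly added chord separates their two marks.
Call a gadget \emph{done} if all its own blue chords are free.
Its marks then lie in faces that are incident to no red chord, and can be ignored.

(a) Fix a satisfying assignment and process the blocks from bottom to top.
After each block, its gadgets will be done, except for knots whose two red chords are both still present.
So when we reach a block that starts with $S_i$, the face below $r_i$ contains no mark other than $g_1$.

Table~\ref{tab:order} lists the deletions.
We open $K$ if its literal is true, and $K'$ otherwise.
The knot of a copy block is opened exactly if $K'$ was.
Thus a knot that represents an occurrence is opened exactly if its literal is true, and every clause block has a link from an open knot.
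A link crosses only horizontal chords and the two red chords of its knot.
Hence the links named in the table become free at the stated moments.

\begin{table}[htb]
\caption{The deletions in a block that starts with $S_i$. In parentheses we give the blue chord that becomes free and separates the marks of the two merged faces. The symbol $\emptyset$ means that one of the faces has no mark.}
\label{tab:order}
\centering\smallskip
\begin{tabular}{|l|l|}
\hline
Block & Deleted red chords, in order\\ \hline\hline
Choice, open $K$ & outer ($\emptyset$), inner (upper), $r_i$ (lower), $r_{i+1}$ (anchor)\\ \hline
Choice, open $K'$ & outer ($\emptyset$), inner (lower), $r_{i+1}$ (upper), $r_i$ (anchor)\\ \hline
Copy, $K'$ is open & outer ($\emptyset$), inner (upper), $r_i$ (lower),\\
 & $r_{i+1}$ (link), pocket (first), $r_{i+2}$ (anchor)\\ \hline
Copy, $K'$ is closed & $r_{i+1}$ ($\emptyset$), pocket (first), $r_i$ (second), $r_{i+2}$ (anchor)\\ \hline
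Clause & $r_i$ (link), pocket (first), $r_{i+1}$ (anchor)\\ \hline
\end{tabular}
\end{table}

Next delete $r_1$, which frees the lid, and then the pockets in $S_0$ and $S_1$, which frees the chords of these two tests.
Now every gadget is done, apart from the closed knots.
Treat these one at a time.
The face outside the outer chord has no mark, so this chord can be deleted.
Deleting the inner chord then frees both blue chords of the knot.
Finally delete $r_0$.

(b) The face below $r_0$ has no mark.
By Lemma~\ref{lem:tower}, $\ell$ crosses no chord of the tower other than $r_0$ and $r_1$.
It separates $g_0$ from $g_1$, so it can replace $r_1$.
Deleting the two pockets frees the chords of both tests.
The tests are then done, so $\ell$ can be deleted, and the face below $r_2$ has no mark.

Now delete $r_2,\dots,r_m$ in this order, and delete the pocket of a test in $S_i$ directly after $r_i$.
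Each test or anchor is done before the next horizontal chord is deleted, so the face below that chord never has a mark.
Finish with the knots as in~(a).
\end{proof}

\thmPerfect*
\begin{proof}
A perfect sequence is a certificate of polynomial size.
Given a formula $\varphi$, build two trees with diagram $Z(\varphi)$ as in Section~\ref{sec:diagrams}.
By Lemmas~\ref{lem:order}, \ref{lem:sound}, and~\ref{lem:complete}(a), they admit a perfect flip sequence if and only if $\varphi$ is satisfiable.
By Lemmas~\ref{lem:complete}(b) and~\ref{lem:schedule}, their distance is at most $\delta+1$ in any case.
\end{proof}

\section{Hardness of keeping happy edges}\label{sec:happy}

We now combine many towers, so that the benefit of removing one happy chord depends on how many of their formulas are unsatisfiable.

\subparagraph*{Construction of a chain.}
Fix an integer $N\ge1$.
The \emph{chain} of a list of formulas occupies an arc of the circle and is defined recursively.
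It begins with the tower of the first formula, traversed from the left end of $r_0$ over the top to the right end of $r_0$.
If the list has further formulas, the tower is followed by
\[
\alpha_0,\mu_0,\ \ \alpha_1,s_1,\mu_1,\ \ \dots,\ \ \alpha_N,s_N,\mu_N,\ \ s_{N+1},\ \ \text{chain of the rest},\ \ \beta_N,\dots,\beta_0 .
\]
Here $\mu_0,\dots,\mu_N$ are marks.
Let $w$ be a new point between the points $c'$ and $q$ of the test in $S_0$, so that $w$ comes after all marks and blue chords of the tower.
We add the red chords $e_j=\alpha_j\beta_j$ for $0\le j\le N$ and the blue chords $ws_j$ for $1\le j\le N+1$.
These marks and chords form the \emph{gate} of the tower.

The chord $ws_j$ crosses the base pocket, the chord $r_0$, and the chords $e_{j'}$ with $j'\le j$, and nothing else.
Each color class of the chain is again noncrossing and separating.
Every $e_j$ has the tower on one side and all later towers on the other.
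A \emph{reversed chain} is a chain with red and blue interchanged.
The \emph{defect} of a chain, reversed or not, is the number of unsatisfiable formulas in its list, counted with multiplicity.

\subparagraph*{High-level intuition.}
Every unsatisfiable tower needs one end of an additional edge.
The gates prevent two towers of the same chain from sharing such an edge.
A tower of a chain and a tower of a reversed chain can share one, provided that no happy chord lies between them.

We put a chain and a reversed chain on one side of a happy chord $uv$, and a reversed chain of defect $2$ on the other.
Removing $uv$ costs one flip.
If the first chain has two unsatisfiable towers without a partner on their own side, it saves two flips.

\subparagraph*{Why every unsatisfiable tower needs its own edge.}
Call an edge a \emph{surplus edge} of a flip sequence if it is removed or inserted at least twice in total.
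An edge takes part in an odd number of flips if it lies in exactly one of the two trees, and in an even number otherwise.
Every flip involves two edges.
Hence a sequence with $s$ surplus edges has length at least $\delta+s$.

\begin{lemma}\label{lem:lower}
Suppose that an arc of the diagram carries a chain or a reversed chain of defect $x$, and no other colored chord ends in this arc.
Then every flip sequence with fewer than $N/2$ surplus edges has at least $x$ surplus edges with an end in this arc.
\end{lemma}

\begin{proof}
Reversing a sequence interchanges the colors and keeps the surplus edges, so we may assume that the chain is not reversed.
Order the red chords by their first removal.

Let $Z$ be a tower of an unsatisfiable formula.
By Lemma~\ref{lem:sound}, there is a moment $\tau_Z$ at which two marks of $Z$ are not separated by its present chords, and this moment is no later than just after the first removal of its base pocket.
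The tree at that moment has an edge $f_Z$ that separates the two marks.
It has an end between them on the arc of $Z$, and it is not an unmarked hull edge.
If $f_Z$ is a colored chord, it thus belongs to $Z$.
It is not blue, since every blue chord of the tree is free.
So $f_Z$ is a parking edge or a reinserted red chord, and in both cases a surplus edge.

We show that $f_Z$ has no end in a later tower of the chain, which implies that the edges $f_Z$ are distinct.
The surplus edges have fewer than $N$ ends.
Hence the gate of $Z$ has an index $j\in\{1,\dots,N\}$ such that no surplus edge ends between $\mu_{j-1}$ and $\mu_j$.
In every tree of the sequence, these two marks are then separated by $e_j$ or by $ws_j$.
So $ws_j$ is in the tree just after the first removal of $e_j$.
As it crosses the base pocket, the base pocket was removed by an earlier flip.
Consequently, $e_j$ is still in the tree at the moment $\tau_Z$, and $f_Z$ cannot cross it.
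\end{proof}

\subparagraph*{Sharing parking edges.}
A chain is \emph{quiet} in a given set of chords if each of its marks is cut off from the outside of its arc by one of its own chords in the set.

\begin{lemma}\label{lem:chain}
A chain of defect $x$, taken by itself, has a schedule with the following properties.
Each step adds at most one chord, and the chain is quiet at the beginning and at the end.
Uncolored chords are used only in $x$ \emph{episodes}, one in each.
This chord leads from a port to an arbitrarily prescribed point outside the arc.
Each episode begins with the chain quiet and the chord absent.
It ends with the chain quiet and the chord still there, and the next step only deletes this chord.
\end{lemma}

\begin{proof}
Treat the towers in order, each followed by its gate.
While a tower is treated, the marks of earlier towers and gates are cut off by their own blue chords, and all later marks are cut off by $e_0$.

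For a satisfiable formula use Lemma~\ref{lem:complete}(a).
Otherwise use Lemma~\ref{lem:complete}(b), and let the episode consist of the steps before the deletion of $\ell$.
The red chords of the earlier gates are gone, so $\ell$ can be led to any point outside the arc without a crossing.
At the start of the episode, the marks of the tower are cut off by $r_0$.
At its end, they are cut off by $r_2$ and by the blue chords of the two lowest tests.

In the gate, delete $e_0,\dots,e_N$ in this order.
The face outside $e_0$ has no mark.
For $j\ge1$, deleting $e_j$ frees $ws_j$, which separates $\mu_{j-1}$ from $\mu_j$.
The last deletion also frees $ws_{N+1}$, which cuts off $\mu_N$.

Finally, a deletion puts at most one pair of marks into a common face.
So at most one chord has to be added in the same step, and the others can be added in separate steps directly afterward.
\end{proof}

Since every step deletes at most one chord and adds at most one, this schedule can be read backwards as a schedule for the reversed chain.

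Suppose now that the diagram consists of several chains on disjoint arcs.
Marks of different chains are separated as long as at most one chain is not quiet.
We may therefore interleave their schedules, switching from one to another whenever all chains are quiet.

In particular, an episode of a chain can be \emph{paired} with an episode of a reversed chain.
Advance the first chain to the start of its episode.
Advance the reversed chain until it is about to add its uncolored chord.
Both are now quiet.
Let $\ell$ be the chord between the two ports, which is an admissible choice for both episodes.
Run the episode of the first chain, which adds $\ell$, and then the reversed episode, which deletes $\ell$.
The two episodes together cost only $1$.

\thmHappy*
\begin{proof}
We first show membership.
The flip distance is at most $2n-4$~\cite{AF}, so binary search finds it with $O(\log n)$ queries to an \NP{} oracle.
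One more query asks for a sequence of this length that removes no happy edge.

For hardness we use a criterion of Wagner~\cite[Theorem~5.2]{Wagner}; see also~\cite{BH} for the equivalent definitions of the class.
Fix an \NP-complete problem, and consider lists $\varphi_1,\dots,\varphi_{2k}$ of its instances in which all yes-instances precede all no-instances.
A language is \ThetaTwo-hard if such lists can be mapped in polynomial time to words that lie in the language exactly if the number of yes-instances is odd.
We apply this to the formulas of Section~\ref{sec:perfect}.

Let $N=4k+5$.
Let $A$ be the chain of the formulas with even index, each taken twice.
Let $B$ be the reversed chain of the formulas with odd index, each taken twice.
Let $C$ be the reversed chain of two copies of a fixed unsatisfiable formula.
Write $x\le 2k$ and $x'$ for the defects of $A$ and $B$.
If the number of satisfiable formulas is even, then $x=x'$.
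If it is odd, then $x=x'+2$.

Draw a black chord $uv$.
Place the three chains on disjoint arcs that avoid $u$ and $v$, with $A$ and $B$ on one side of $uv$ and $C$ on the other.
Let $T_I$ and $T_F$ be trees with this diagram.
We claim that
\begin{enumerate}
\item[(1)] every flip sequence that keeps $uv$ has length at least $\delta+x+2$, and
\item[(2)] if $x=x'$, then every flip sequence that removes $uv$ has length at least $\delta+x+2$.
\end{enumerate}
Both bounds are clear for sequences with at least $x+2$ surplus edges.
To all other sequences, Lemma~\ref{lem:lower} applies.
If $uv$ is kept, no edge joins the arcs of $A$ and $C$, so the lemma gives $x+2$ distinct surplus edges.
This proves~(1).
If $x=x'$, the surplus edges have at least $2x+2$ ends in the three arcs, so at least $x+1$ of them end there.
If $uv$ is removed, it is one more surplus edge.
This proves~(2).

Suppose that $x=x'$.
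Pair the episodes of $A$ with those of $B$ in order, and lead the chords of the two episodes of $C$ to $u$.
None of these chords crosses $uv$, and the schedule has cost $x+2$.
By Lemma~\ref{lem:schedule}, some flip sequence of length at most $\delta+x+2$ keeps all happy edges.
By (1) and (2), it is a shortest one.

Suppose that $x=x'+2$.
Delete $uv$, pair the episodes of $A$ first with those of $B$ and then with those of $C$, and add $uv$ again at the end.
This schedule has cost $x+1$.
Thus $d(T_I,T_F)\le\delta+x+1$, and by (1) every shortest sequence removes $uv$.

So a happy edge has to be flipped if and only if the number of satisfiable formulas is odd.
The theorem follows, since \ThetaTwo{} is closed under complement.
\end{proof}

\section{An algorithm for compatible flips}\label{sec:compatible}

The tower relies on blue chords that appear at the very moment at which a crossing red chord is deleted.
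We now show that the problem becomes easy without this possibility.

A tree that contains a chord induces a spanning tree on each side of it, and a flip that keeps the chord acts on only one side.
Perfect sequences keep all black chords.
We may therefore cut the instance along them and assume that there are none.

\subparagraph*{Splitting a set of marks.}
A \emph{red face} is a face of the set of all red chords.
Let $X$ be a set of marks.
A blue chord $f$ \emph{splits} $X$ if it has marks of $X$ on both sides, and the red faces whose interior it meets contain at most one mark of $X$ in total.
Call $X$ \emph{decomposable} if $|X|\le1$, or if some blue chord splits it into two decomposable sets.

\begin{lemma}\label{lem:split}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a strictly valid order.
\item[(ii)] Every set of at least two marks is split by a blue chord.
\item[(iii)] The set of all marks is decomposable.
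\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i) and let $|X|\ge2$.
Consider the first moment, possibly the start, at which a blue chord $f$ with marks of $X$ on both sides is free.
No blue chord that was free earlier separates two marks of $X$.
As the order is strictly valid, the remaining red chords alone separate $X$.
The chord $f$ lies in one of their faces.
This face contains all red faces that $f$ meets, and at most one mark of $X$.
So $f$ splits $X$, which gives (ii).
Clearly (ii) implies (iii).

We prove that (iii) implies (i) by induction on the number of marks, for all noncrossing red and blue sets of which the red one is separating.
With at most one mark, every order is strictly valid.
Otherwise, let $f$ split the marks into decomposable sets $X_1$ and $X_2$, named so that no red face met by $f$ contains a mark of $X_2$.
Let $R_2$ be the set of red chords that lie on the same side of $f$ as $X_2$.
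Let $R_1$ consist of all other red chords, including those that cross $f$.
A blue chord that separates two marks of $X_i$ lies on the same side of $f$ as $X_i$.

Omitting $R_2$ only enlarges the faces met by $f$, each by regions on the side of $X_2$, and it does not merge two of these faces.
Hence $R_1$ separates $X_1$, and $X_1$ is decomposable with respect to $R_1$.
Delete $R_1$ in a strictly valid order for $X_1$, which exists by induction.
The blue chords that this order relies on cross no chord of $R_2$.
Meanwhile, each mark of $X_2$ stays alone in its red face, which is bounded by chords of $R_2$ only.
Afterward $f$ is free, and the marks of $X_1$ are separated from each other and from $X_2$ by free blue chords.

These deletions have merged the faces met by $f$ and those on the side of $X_1$ into one face of $R_2$.
This face has no mark of $X_2$, and all other red faces are unchanged.
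So $R_2$ separates $X_2$, and $X_2$ is decomposable with respect to $R_2$.
By induction, we can finish with a strictly valid order of $R_2$.
\end{proof}

\thmCompatible*
\begin{proof}
Start with the set of all marks.
As long as some current set has at least two marks, search for a blue chord that splits it, and replace the set by its two parts.
There are fewer than $n$ rounds, and each takes polynomial time.
If a search fails, then condition (ii) of Lemma~\ref{lem:split} is violated.
Otherwise condition (iii) holds.
By Lemma~\ref{lem:order}, this decides whether a perfect sequence of compatible flips exists.
\end{proof}

\section{Conclusion}

Already in convex position, it is \NP-complete to decide whether two plane spanning trees can be flipped into one another without a detour, and \ThetaTwo-complete to decide whether a shortest sequence can keep their happy edges.
For compatible flips in convex position, the first question is solvable in polynomial time, and the second is trivial by~\cite{ADV}.

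Our results do not improve the bounds on the diameter of the flip graph.
They also leave open the complexity of perfect sequences for rotations, for slides, and for compatible flips in general position.

\subparagraph*{AI disclosure.}
The constructions, proofs, and text of this paper were produced by an AI model.
The proofs use no computer calculations and have not been machine-checked.

\end{document}
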